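\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\lexe}{\stackrel{\cdot}{\le}}
\newcommand{\gexe}{\stackrel{\cdot}{\ge}}

\begin{document}

\title{A Short Proof of the Competitive Minimax Decoding Theorem\\ for Ensembles of Random Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akirav and Merhav gave a single--letter formula, $\xi^*(R)$, for the largest fraction of the maximum likelihood random coding exponent that one decoder can guarantee over a family of discrete memoryless channels. We give a short proof of their theorem, based on counting pairs of joint types and on one elementary inequality. The proof yields the exact exponential rate of the minimax ratio for every $\xi$. We also show that the formula, and its simpler lower bound, are both equal to one whenever the rate function of the ensemble is convex. The two achievability assertions of the theorem are proved without convexity. The converse assertion, as originally stated, is false for some non--convex ensembles. We prove it in exactly the cases where it is true, give a counterexample, and show that moving one minimization in the formula restores the theorem for the whole class of ensembles.

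\medskip\noindent
{\bf Index Terms:} universal decoding, competitive minimax, error exponent, random coding, method of types.
\end{abstract}

\section{Introduction}

A receiver that knows its channel only up to an unknown parameter cannot apply the maximum likelihood (ML) rule. It must use one rule for all the candidate channels, and one would like to know how much of the ML error exponent is then retained.

For discrete memoryless channels (DMC's), this question has a long history. In \cite{G75}, Goppa introduced decoding by empirical mutual information. Csisz\'ar and K\"orner \cite{CK81} proved, by means of a packing lemma, that this rule attains the random coding exponent of fixed composition codes. In \cite{FL98}, Feder and Lapidoth treated broad families of channels with memory. In \cite{FM02}, Feder and Merhav proposed to judge a decoder by the worst--case ratio between its error probability and the $\xi$--th power of the ML error probability, and showed that a weighted likelihood rule is asymptotically optimal for this criterion. The main theorem of Akirav and Merhav \cite[Theorem 1]{AM07} expresses the largest $\xi$ for which this ratio is sub--exponential by a single--letter formula, $\xi^*(R)$, for a general class of ensembles. They evaluated the formula for the binary symmetric channel (BSC), where it equals one.

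Later work clarified the operational side of the problem. In \cite{M13}, Merhav proved that ranking codewords by the probability of their conditional type class is universal for an arbitrary random coding distribution. Elkayam and Feder \cite{EF14,EF26} extended this by merging pairwise error probabilities, and in \cite{EF26} they also derandomized the code. In \cite{HWM14}, Huleihel, Weinberger and Merhav found the exact achievable fraction for erasure/list decoding, and noted that it is one for ordinary decoding of fixed composition codes. Thus, the fact that the full exponent is universally achievable is not new. To the best of our knowledge, however, these works do not evaluate the formula of \cite{AM07}, and so they do not by themselves prove the theorem stated there.

The purpose of this paper is to give a short and self--contained proof of that theorem. The argument of \cite{AM07} discretizes the parameter set, applies a Chernoff bound, evaluates exponential moments, interchanges several optimizations, and relies on the optimality result of \cite{FM02}. None of these steps is needed here, nor is any universality theorem. A single count gives the ML exponent, the performance of the minimax decoder, the converse, and a good deterministic code. The formula is then evaluated separately, by an algebraic identity and a separating line in the plane.

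Three ingredients are borrowed. The count is the quantity bounded in the packing lemma of \cite[Sect.\ 2.5]{CK81}. The lower bound through competitors of the same conditional type is the one used in \cite{M13}. The substitution (\ref{subst}) is taken from the BSC calculation in \cite[Sect.\ V]{AM07}.

The proof also shows that the theorem needs a correction. Its converse part can fail when the rate function of the ensemble is not convex, because the Chernoff bound may then be exponentially loose. We determine exactly when the converse holds, and give a corrected formula that is valid without convexity.

The paper is organized as follows. Section 2 fixes the notation and the problem, and Section 3 states the results. Section 4 computes the exponent of the minimax ratio, and Section 5 evaluates the formula. Section 6 contains the counterexample. A rounding argument is given in the Appendix.

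\section{Notation and Problem Definition}

The alphabets $\calX$ and $\calY$ are finite, and vectors of length $N$ are written in bold face. We write $P_{\bx}$ and $P_{\bx\by}$ for empirical distributions (types), and $T_{\bx}$ and $T_{\bx|\by}$ for the type class and the conditional type class. We set $[u]_+=\max\{u,0\}$ and $0\cdot\infty=0$. Minima and maxima that are not attained are understood as infima and suprema.

The relation $a_N\lexe b_N$ means that $a_N\le e^{N\epsilon_N}b_N$, where $\epsilon_N\to0$ {\em does not depend on the types, the channel, or the family of channels} involved. We write $a_N\doteq b_N$ if this holds in both directions. From the method of types \cite[Sect.\ 1.2]{CK81} we use only that there are at most $(N+1)^{|\calX||\calY|}$ joint types, and that $|T_{\bx}|\doteq e^{NH(X)}$ and $|T_{\bx|\by}|\doteq e^{NH(X|Y)}$, the entropies being those of $P_{\bx\by}$.

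Let $\{P_\theta(y|x),\ \theta\in\Theta\}$ be an arbitrary family of DMC's. A code of rate $R\ge0$ has $M$ codewords $\bx_0,\ldots,\bx_{M-1}$, where $M\ge2$ and $M\doteq e^{NR}$. For a decoder $\Omega$, $P_E(\Omega|\theta)$ is the error probability with equiprobable messages, and $P_E^*(\theta)$ is its minimum over $\Omega$.

The codewords are drawn independently from a distribution $Q_N$ that is constant on each type class. The sequence $\{Q_N\}$ is in the class $\calQ$ of \cite{AM07} if $-\frac1N\ln Q_N(T_{\bx})$, suitably extended from types to all distributions on $\calX$, converges uniformly to a {\em rate function} $\Delta^*$ with values in $[0,\infty]$. Thus, for large $N$, only types in $\calD=\{\Delta^*<\infty\}$ occur, and
\begin{equation}\label{ens}
Q_N(T_{\bx})\doteq e^{-N\Delta^*(P_{\bx})},\qquad P_{\bx}\in\calD .
\end{equation}
The proof in \cite{AM07} passes from types to general distributions by appealing to continuity and to the density of types. We make this assumption explicit, as part of the definition of $\calQ$: the set $\calD$ is closed, $\Delta^*$ is continuous on $\calD$, and every point of $\calD$ is within $\ell_1$--distance $\delta_N\to0$ of a type of length $N$ in $\calD$. Some such assumption is unavoidable in a single--letter statement, since otherwise $\Delta^*$ could be changed at will at irrational points without changing the ensemble.

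The examples given in \cite{AM07} are the i.i.d.\ ensemble, with $\Delta^*(P)=D(P\|Q)$, and an ensemble with $\Delta^*=0$ on a small neighborhood of one distribution (say, a closed ball) and $\Delta^*=\infty$ elsewhere. Both satisfy the assumption, and in both $\Delta^*$ is convex.

An overline denotes the ensemble average, and $E_r^*(\theta)$ is the exponent of $\overline{P}_E^*(\theta)$. The minimax ratio is
\begin{equation}
\overline{S}_N=\min_\Omega\max_{\theta\in\Theta}
\frac{\overline{P}_E(\Omega|\theta)}{[\overline{P}_E^*(\theta)]^{\xi}},\qquad \xi\ge0 .
\end{equation}
For a joint distribution $P$, let $L_\theta(P)=\sum_{a,b}P(a,b)\ln P_\theta(b|a)\in[-\infty,0]$, so that $P_\theta(\by|\bx)=e^{NL_\theta(P_{\bx\by})}$. The {\em minimax decoder} of \cite{FM02} selects a message $m$ that maximizes $f(P_{\bx_m\by})$, where
\begin{equation}\label{metric}
f(P)=\max_{\theta\in\Theta}\,[L_\theta(P)+\xi E_r^*(\theta)].
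\end{equation}
Ties may be resolved in any way.

\section{Statement of Results}

\subsection{The main theorem}

Let $\calP$ be the compact set of joint distributions $P$ with $P_X\in\calD$, and let $\calP_N$ be the set of types of length $N$ in $\calP$. Distributions outside $\calP$ have infinite cost and may be ignored. From now on, $P$ and $P'$ denote members of $\calP$ {\em with the same output marginal} $P_Y$. Put
\begin{equation}
J(P)=I(X;Y)+\Delta^*(P_X),
\end{equation}
where the mutual information is that of $P$. For $0\le\rho\le1$ and $s\ge0$, write $t=\rho s$ and
\begin{align}
U&=J(P)-H(P_Y)+\rho[J(P')-R]-(1-t)L_\theta(P)-tL_{\theta'}(P'),\label{U}\\
V&=(1-t)E_r^*(\theta)+tE_r^*(\theta').\label{V}
\end{align}
In the notation of \cite{AM07}, $U=B-\rho R$. The formula of \cite{AM07} and its lower bound are
\begin{align}
\xi^*(R)&=\min_{P}\min_{\theta'}\max\Bigl\{
\min_\theta\max_{\rho,s:\,t\le1}\min_{P'}\frac UV,\ \
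\max_\theta\max_{\rho,s:\,t\ge1}\min_{P'}\frac UV\Bigr\},\label{xi}\\
\xi^*_{LB}(R)&=\min_{P_Y}\min_{\theta,\theta'}\max_{\rho,s:\,t\le1}\min_{P,P'}\frac UV .
\end{align}
We define $\tilde\xi(R)$ by (\ref{xi}) with $\min_{P'}$ moved to the left of $\max_{\rho,s}$ in both terms.

These ratios come from solving $U\ge\xi V$ for $\xi$. Accordingly, in the terms with $t\le1$, a ratio with $V=0$ is $+\infty$ if $U\ge0$ and $-\infty$ otherwise. In the term with $t\ge1$, only parameters with $V>0$ are admitted. (If $E_r^*$ attains its maximum on $\Theta$, the results also hold without this restriction; see Section 5.) In Theorems 1 and 3 we assume that $E_r^*$ is not identically zero, as otherwise every denominator vanishes.

\begin{theorem}
Let $\{Q_N\}\in\calQ$.
\begin{enumerate}
\item If $0\le\xi\le\xi^*(R)$, then $\lim_{N\to\infty}\frac1N\ln\overline{S}_N\le0$.
\item There are codes $\calC_N$ whose minimax decoders $\Omega_N$, with $\xi=\xi^*(R)$, satisfy
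\[
\liminf_{N\to\infty}\Bigl[-\frac1N\ln P_E(\Omega_N|\theta)\Bigr]\ge\xi E_r^*(\theta)
\]
uniformly in $\theta\in\Theta$.
\item The converse assertion, that $\lim_{N\to\infty}\frac1N\ln\overline{S}_N>0$ for all $\xi>\xi^*(R)$, holds if and only if $\xi^*(R)=1$. In particular, it holds whenever $\Delta^*$ is convex.
\end{enumerate}
With $\tilde\xi(R)$ in place of $\xi^*(R)$, items 1 and 2 and the converse assertion hold for every member of $\calQ$.
\end{theorem}

Items 1 and 2 are those of \cite[Theorem 1]{AM07}. The benchmark in item 2 is written there as $E^*(\theta)$, which is replaced by $E_r^*(\theta)$ in the random coding regime \cite[Sect.\ II]{AM07}. The converse is asserted in \cite{AM07} for all of $\calQ$, but Section 6 gives a member of $\calQ$ for which it is false. Theorem 1 therefore establishes each of the three original assertions in every case in which it is true.

\subsection{Two sharper statements}

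Define
\begin{align}
G(P,P')&=J(P)+[J(P')-R]_+-H(P_Y),\qquad g(P)=G(P,P),\\
E(\theta)&=\min_{P\in\calP}\,[g(P)-L_\theta(P)].\label{E}
\end{align}
The minimum is attained, since $g$ is continuous and $-L_\theta$ is lower semicontinuous. Moreover,
\begin{equation}\label{div}
J(P)-H(P_Y)-L_\theta(P)=\Delta^*(P_X)+D(P\|P_X\times P_\theta)\ge0 .
\end{equation}
Hence $E(\theta)\ge0$, and the choice $P=P_X\times P_\theta$ shows that $E(\theta)\le2\min\Delta^*+\ln|\calX|$. Let
\begin{equation}
\kappa(\xi)=\max_{\theta\in\Theta}\,(\xi-1)E(\theta).
\end{equation}

\begin{theorem}
Let $\{Q_N\}\in\calQ$ and $\xi\ge0$. Then:
\begin{enumerate}
\item $\overline{P}_E^*(\theta)\doteq e^{-NE(\theta)}$, and hence $E_r^*(\theta)=E(\theta)$.
\item $\lim_{N\to\infty}\frac1N\ln\overline{S}_N=\kappa(\xi)$.
\item There are codes $\calC_N$, depending neither on $\xi$ nor on $\Theta$, whose minimax decoders satisfy $P_E(\Omega_N|\theta)\lexe e^{N[\kappa(\xi)-\xi E(\theta)]}$.
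\end{enumerate}
\end{theorem}

\begin{theorem}
For every $\{Q_N\}\in\calQ$,
\[
0\le\xi^*_{LB}(R)\le\xi^*(R)\le\tilde\xi(R)=1 .
\]
If $\Delta^*$ is convex, then $\xi^*_{LB}(R)=\xi^*(R)=1$.
\end{theorem}

Theorem 1 follows at once. Indeed, $\kappa(\xi)\le0$ for $\xi\le1$ and $\kappa(\xi)>0$ for $\xi>1$. By Theorem 2, the conclusions of items 1 and 2 hold for all $\xi\in[0,1]$, and the limit is positive exactly when $\xi>1$. Theorem 3 locates $\xi^*(R)$ and $\tilde\xi(R)$ relative to this threshold.

Theorem 3 also confirms, for convex $\Delta^*$ and every family of DMC's, the tightness of $\xi^*_{LB}(R)$, which was proved in \cite{AM07} for the BSC and expected there to hold more widely.

\section{Proof of Theorem 2}

In this section $P$ and $P'$ are types in $\calP_N$. We use the metric (\ref{metric}) with $E(\theta)$ in place of $E_r^*(\theta)$; the proof will show that the two coincide.

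\paragraph{The count.} For a given code, let
\begin{equation}
K(P,P')=\frac1M\sum_{m=0}^{M-1}
\bigl|\{\by:\ P_{\bx_m\by}=P,\ \ P_{\bx_{m'}\by}=P'\text{ for some }m'\ne m\}\bigr| .
\end{equation}
Fix $\by$ of type $P_Y$, and $\bx$ with $P_{\bx\by}=P$. By (\ref{ens}), a random codeword has joint type $P$ with $\by$ with probability
\[
q(P)=Q_N(T_{\bx})\frac{|T_{\bx|\by}|}{|T_{\bx}|}\doteq e^{-NJ(P)} .
\]
Since the codewords are independent,
\begin{equation}\label{count}
\overline{K}(P,P')=|T_{\by}|\,q(P)\bigl[1-(1-q(P'))^{M-1}\bigr]\doteq e^{-NG(P,P')},
\end{equation}
where we used $\frac12\min\{1,nq\}\le1-e^{-nq}\le1-(1-q)^n\le\min\{1,nq\}$.

The sum of $K(P,P')/\overline{K}(P,P')$ over all pairs of types has mean at most $(N+1)^{2|\calX||\calY|}$. Hence some code $\calC_N$ in the ensemble satisfies
\begin{equation}\label{good}
K(P,P')\lexe e^{-NG(P,P')}\qquad\text{for all pairs }(P,P').
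\end{equation}

\paragraph{Upper bound.} The definition (\ref{E}) gives
\begin{equation}\label{key}
L_\theta(P)+E(\theta)\le g(P)\qquad\text{for all }\theta\in\Theta,\ P\in\calP,
\end{equation}
and therefore $f\le g+\kappa(\xi)$. The minimax decoder can err only if the transmitted word and some competitor have joint types $P$ and $P'$ with $\by$ such that $f(P')\ge f(P)$. For every such pair and every $\theta$,
\begin{equation}\label{chain}
L_\theta(P)+\xi E(\theta)
\stackrel{(a)}{\le}\min\{f(P),f(P')\}
\le\min\{g(P),g(P')\}+\kappa(\xi)
\stackrel{(b)}{\le}G(P,P')+\kappa(\xi).
\end{equation}
Here $(a)$ holds because the minimum is $f(P)$. Step $(b)$ holds because replacing both $J(P)$ and $J(P')$ by the smaller of the two cannot increase $G(P,P')$.

For the code $\calC_N$, it follows from (\ref{good}) and (\ref{chain}) that
\begin{equation}\label{upper}
P_E(\Omega_N|\theta)\le\sum_{(P,P'):\,f(P')\ge f(P)}K(P,P')\,e^{NL_\theta(P)}
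\lexe e^{N[\kappa(\xi)-\xi E(\theta)]},
\end{equation}
since the number of terms is polynomial in $N$. By (\ref{count}), the same bound holds for the ensemble average. In particular, the one--point family $\{\theta\}$ with $\xi=1$ gives $\overline{P}_E^*(\theta)\lexe e^{-NE(\theta)}$.

\paragraph{Lower bound.} Take any code, any decoder and any $P$. Suppose that exactly $k$ codewords have joint type $P$ with $\by$. If $k\le1$, then $\by$ contributes nothing to $MK(P,P)$. If $k\ge2$, it contributes $k$, and the decoder is wrong at $\by$ for at least $k-1\ge k/2$ of these messages. Hence
\[
P_E^*(\theta)\ge\tfrac12K(P,P)\,e^{NL_\theta(P)} .
\]
Averaging over the ensemble and choosing the best $P$, we obtain
\begin{equation}\label{lower}
\overline{P}_E^*(\theta)\gexe\exp\Bigl\{-N\min_{P\in\calP_N}[g(P)-L_\theta(P)]\Bigr\}\doteq e^{-NE(\theta)} .
\end{equation}
The last step only rounds a distribution to a type, and is verified in the Appendix.

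\paragraph{Conclusion.} Item 1 is now proved, and (\ref{upper}) is item 3. No decoder is better than ML, so
\[
\overline{S}_N\ge\max_\theta\,[\overline{P}_E^*(\theta)]^{1-\xi}\doteq e^{N\kappa(\xi)} .
\]
The averaged form of (\ref{upper}), divided by $[\overline{P}_E^*(\theta)]^{\xi}\doteq e^{-N\xi E(\theta)}$, gives $\overline{S}_N\lexe e^{N\kappa(\xi)}$. This proves item 2. \hfill$\Box$

\section{Proof of Theorem 3}

By Theorem 2, $E_r^*=E$. The choice $\rho=0$ gives $U\ge0$ by (\ref{div}), so $\xi^*_{LB}(R)\ge0$. The inequalities $\xi^*_{LB}(R)\le\xi^*(R)\le\tilde\xi(R)$ follow from $\max\min\le\min\max$.

\paragraph{Upper bound.} Take $\theta'$ with $E(\theta')>0$, and let $P'=P$ attain the minimum that defines $E(\theta')$. Since $\rho[J(P)-R]\le[J(P)-R]_+$,
\[
U\le(1-t)[g(P)-L_\theta(P)]+tE(\theta').
\]
If $\theta=\theta'$, the right--hand side equals $V=E(\theta')>0$. If $t\ge1$, it is at most $V$ for every $\theta$, by (\ref{key}). So both terms in the definition of $\tilde\xi(R)$ are at most one, and $\tilde\xi(R)\le1$.

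If $E$ attains its maximum, we may take $\theta'$ to be a maximizer. Then $V>0$ for all $\theta$ and all $t\ge1$, and the restriction to $V>0$ plays no role. The rest of the proof uses only $t\le1$.

\paragraph{Lower bound.} For $r\in[0,1]$, let
\[
F_\theta(P,r)=J(P)+r[J(P)-R]-H(P_Y)-L_\theta(P)-E(\theta),
\]
so that (\ref{key}) reads
\begin{equation}\label{slack}
\max\{F_\theta(P,0),F_\theta(P,1)\}\ge0 .
\end{equation}
Given $r,r'\in[0,1]$, choose
\begin{equation}\label{subst}
s=\frac1{1+r'},\qquad \rho=\frac{r(1+r')}{1+r}.
\end{equation}
Then $t=r/(1+r)\le\frac12$ and $\rho\le1$, so this choice is feasible. Since $(1-t)(1+r)=1$ and $t(1+r')=(1-t)r+tr'=\rho$, a comparison of coefficients gives
\begin{equation}\label{identity}
U-V=(1-t)F_\theta(P,r)+tF_{\theta'}(P',r').
\end{equation}
For given $P,P',\theta,\theta'$, by (\ref{slack}) we can pick $r,r'\in\{0,1\}$ that make both terms non--negative. Then $U\ge V\ge0$, and hence $\tilde\xi(R)\ge1$.

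Now let $\Delta^*$ be convex, and fix $\theta$ and $P_Y$. We claim that a single $r$ satisfies $F_\theta(P,r)\ge0$ for all $P$ with output marginal $P_Y$. It suffices to consider the convex set of such $P$ with $L_\theta(P)>-\infty$, and we may assume that it is not empty. On this set $J$ is convex, because $I(X;Y)$ is convex in $P_{X|Y}$ for fixed $P_Y$. Therefore
\[
\calA=\{(u,v)\in\mathbb{R}^2:\ u\ge F_\theta(P,0)\text{ and }v\ge F_\theta(P,1)\text{ for some such }P\}
\]
is convex, and by (\ref{slack}) it is disjoint from the open negative quadrant. A line separating the two sets provides $r\in[0,1]$ with $(1-r)u+rv\ge0$ on $\calA$. As $F_\theta(P,r)$ is affine in $r$, the claim follows.

Apply the claim to $\theta$ and to $\theta'$, obtaining $r$ and $r'$. With the choice (\ref{subst}), the identity (\ref{identity}) gives $U\ge V\ge0$ for all $P$ and $P'$ simultaneously. Thus $\xi^*_{LB}(R)\ge1$. \hfill$\Box$

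\section{Example -- a Non--Convex Ensemble}

We now show that $\xi^*(R)<1$ can occur, even for a known channel. In this section, logarithms are to base 2.

Let $\calY=\{1,2,3,4\}$. The input letters are subsets of $\calY$, namely $\calX=\calX_0\cup\calX_1\cup\calX_2$ with
\[
\calX_0=\{\calY\},\qquad \calX_1=\{\{1,2\},\{3,4\}\},\qquad \calX_2=\{\{1\},\{2\},\{3\},\{4\}\}.
\]
The family consists of one channel, which outputs a uniformly chosen element of the input set. Let $R=\frac43$ and $(d_0,d_1,d_2)=(\frac23,\frac12,0)$. To draw a codeword, select $k\in\{0,1,2\}$ with probability proportional to $2^{-Nd_k}$, and then select a vector uniformly from $\calX_k^N$. This ensemble is in $\calQ$, with $\Delta^*(P_X)=d_k+k-H(P_X)$ if $P_X$ is supported on $\calX_k$, and $\Delta^*=\infty$ otherwise.

Suppose that $P_X$ is supported on $\calX_k$ and that $L_\theta(P)$ is finite. Since $\calX_k$ is a partition of $\calY$, $X$ is then a function of $Y$, and so
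\[
J(P)=d_k+k,\qquad L_\theta(P)=k-2 .
\]
For each of the three values of $k$,
\[
g(P)-L_\theta(P)=d_k+\bigl[d_k+k-\tfrac43\bigr]_++2-H(P_Y)=\tfrac23+2-H(P_Y).
\]
Hence $E_r^*(\theta)=\frac23$, and $V=\frac23$ for all $\rho$ and $s$.

Let $P^{(k)}$ be the distribution of the above form with uniform $P_Y$, and take $P=P^{(1)}$ in (\ref{xi}). By (\ref{U}),
\[
U=\tfrac12+\rho\bigl(s-\tfrac23\bigr)\ \text{ for }P'=P^{(0)},\qquad
U=\tfrac12-\rho\bigl(s-\tfrac23\bigr)\ \text{ for }P'=P^{(2)} .
\]
Thus $\min_{P'}U\le\frac12$ for all $\rho$ and $s$, and $\xi^*(R)\le\frac34$. On the other hand, the channel is known, so $\overline{S}_N=[\overline{P}_E^*(\theta)]^{1-\xi}\le1$ for every $\xi\le1$. The converse assertion of \cite[Theorem 1]{AM07} therefore fails for $\frac34<\xi\le1$.

The step that fails in \cite[Sect.\ IV]{AM07} is the claim that the Chernoff bound on the pairwise error probability is exponentially tight. For $(\bx,\by)$ of joint type $P^{(1)}$, a random competitor is at least as likely as $\bx$ with probability of exponential order $2^{-3N/2}$. The best Chernoff bound, attained at $s=\frac23$, is of order $2^{-4N/3}$.

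\section*{A. Appendix}
\subsection*{A.1 Proof of the last step of eq.\ (\ref{lower})}

The minimum over $\calP_N$ is at least $E(\theta)$. We show that it is at most $E(\theta)+o(1)$, uniformly over all DMC's, including those with vanishing transition probabilities.

Let $P$ attain $E(\theta)$, and let $\pi\in\calD$ be a type of length $N$ with $\|\pi-P_X\|_1\le\delta_N$. Define
\[
p(a,b)=\frac1N\bigl\lfloor N\,P_{Y|X}(b|a)\min\{P_X(a),\pi(a)\}\bigr\rfloor ,
\]
with $p(a,b)=0$ if $P_X(a)=0$. Then $p\le P$ entrywise, row $a$ of $p$ has mass at most $\pi(a)$, and the total mass of $p$ is at least $1-\eta_N$, where $\eta_N=\delta_N+|\calX||\calY|/N$.

Complete each row $a$ to mass $\pi(a)$ by adding the deficit at an output $b_a$ that maximizes $P_\theta(\cdot|a)$. The result is a type $\hat P\in\calP_N$ with $\|\hat P-P\|_1\le2\eta_N$. Since $p\le P$ and $P_\theta(b_a|a)\ge1/|\calY|$,
\[
-L_\theta(\hat P)\le-L_\theta(P)+\eta_N\ln|\calY| .
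\]
Finally, $g$ does not depend on $\theta$ and is uniformly continuous on the compact set $\calP$, so $g(\hat P)\le g(P)+o(1)$ uniformly in $\theta$. \hfill$\Box$

\end{document}
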